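# Exact growth exponents for entanglement and Fisher information in strongly disordered spin chains with power-law interactions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive a rigorous strong-disorder expansion for the Néel quench in spin-1/2 Heisenberg and XY chains with random fields of strength $h$ and $1/r^\alpha$ couplings, $\alpha>2$. It applies to time- and disorder-averaged quantities, up to times that grow as a small power of $h$. At order $1/h$ the imbalance, the entanglement entropy and the quantum Fisher information change by bounded amounts, which are the same in both models. At order $1/h^2$ the entropy of the Heisenberg chain grows as $t^{2/(\alpha+2)}$, and its Fisher information grows as $t^{1/(\alpha+2)}$. Both amplitudes are obtained explicitly, and both vanish for the XY chain. In this regime these laws replace the $t^{1/\alpha}$ and $\ln t$ inferred from simulations. The results for the entropy include the thermodynamic limit.

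---

Slow growth of entanglement without transport is a hallmark of many-body localization (MBL). For short-range interactions it is logarithmic, and is explained by dephasing between localized degrees of freedom [1]. Much less is established for the power-law interactions found in trapped ions, Rydberg arrays and polar molecules, although the quantum Fisher information (QFI) of such a system has already been measured [2].

Resonance counting suggests that localization survives sufficiently rapid power laws [3–5], apart from the effect of rare thermal regions [6]. The dynamics in this regime is known from numerics and scaling arguments. Pino [7] argued that entanglement grows algebraically. Safavi-Naini *et al.* [8] simulated Heisenberg and XY chains of up to 40 spins, and reported an entropy $S\propto t^{1/\alpha}$ and a logarithmic QFI in both. De Tomasi [9] found algebraic and logarithmic growth, respectively, in a related model. Deng *et al.* [10] later found exponents that depend on the disorder, and proposed the strong-disorder values $1/(\alpha+1)$ for the XXZ chain and $1/(2\alpha)$ for the XY chain. To our knowledge none of these laws has been derived with control of the errors.

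In this paper we solve the quench of Ref. [8] through second order in $1/h$. The method is an expansion in the number of resonances, an idea that goes back to single-particle problems [11,12]. Few-site resonances have also been used to model short-range MBL dynamics [13–15], and the dipolar form of the coupling between two localized pairs appears in Refs. [5,7]. Our contributions are a proof that the expansion is valid in the many-body problem, bounds on its terms that are uniform in time, and the resulting exponents and amplitudes.

***Strong Disorder with Power-law Interactions***

We consider an open chain with an even number $L\ge4$ of spins,

$$
H=\sum_i\epsilon_i\sigma_i^z-\sum_{i<j}\frac{\sigma^x_i\sigma^x_j+\sigma^y_i\sigma^y_j}{|i-j|^\alpha}+\sum_{i<j}\frac{J_z\,\sigma^z_i\sigma^z_j}{|i-j|^\beta}.\tag{1}
$$

The exchange coupling is the unit of energy, and the $\epsilon_i$ are independent and uniform on $[-h,h]$. Following Ref. [8], the two cases of interest are

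- the Heisenberg model, $J_z=1$ and $\beta=\alpha$;
- the XY model, $J_z=0$.

The initial state is $|N\rangle=|{\uparrow\downarrow\uparrow\downarrow\cdots}\rangle$. With $\hat I=\sum_i(-1)^{i+1}\sigma_i^z$, the imbalance is $I=\langle\hat I\rangle$ and the QFI is $F_Q=4\,\mathrm{Var}\,\hat I$.

The half-chain entropy splits as $S=S_N+S_c$. Here $S_N$ is the Shannon entropy of the magnetization of one half, and $S_c$ is the configurational entropy [16]. We write $[Q]=t^{-1}\int_0^tQ(s)\,ds$ for the time average and $\overline Q=\mathbb E[Q]$ for its disorder average. Time averaging preserves both a power law and a logarithm.

Throughout, $h\ge3$ and $\lambda=\ln h$. Constants, including those implied by $\lesssim$ and $O(\cdot)$, depend only on $\alpha,\beta,J_z$.

***Results***

Two opposite spins at distance $\ell$, with coupling $g=2\ell^{-\alpha}$ and detuning $\nu$, are exchanged at time $s$ with probability

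$$
p=y^2\sin^2Es,\qquad E=\sqrt{g^2+\nu^2},\qquad y=g/E.\tag{2}
$$

Let $h_2$ be the binary entropy, and put $\langle q\rangle_\ell=\frac12\int d\nu\,[q(p)]$. Define the sums over odd $\ell<L$

$$
P_S=\sum\min(\ell,L-\ell)\langle h_2(p)\rangle_\ell,\quad
P_F=\sum\big(1-\tfrac\ell L\big)\langle64p(1-p)\rangle_\ell,\quad
P_I=\sum\big(1-\tfrac\ell L\big)\langle4p\rangle_\ell .
$$

Since $p\le y^2$, each bracket is $O(\ell^{-\alpha})$. Hence $P_F$ and $P_I$ are bounded in $t$ and $L$ for $\alpha>1$, and so is $P_S$ for $\alpha>2$. None of them depends on $J_z$.

**Theorem.** *Let $\alpha,\beta>2$ and $\gamma=1/(\beta+2)$. There is $c>0$ such that, for $1\le t\le h^c$ and every $L\ge t^{1/4}$,*

$$
\overline S=\frac{P_S}{h}+\frac{A_St^{2\gamma}+O(\lambda^3t^{2\gamma-c})}{h^2},\qquad
\overline{S_c}=\frac{A_St^{2\gamma}+O(\lambda^3t^{2\gamma-c})}{h^2}.\tag{3}
$$

*If also $L\le h^c$, then*

$$
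\frac{\overline{F_Q}}L=\frac{P_F}{h}+\frac{A_Ft^{\gamma}+O(\lambda^3t^{\gamma-c})}{h^2},\qquad
1-\frac{\overline I}L=\frac{P_I}h+\frac{O(\lambda^3t^{\gamma-c})}{h^2}.\tag{4}
$$

*For $J_z\neq0$ the amplitudes $A_S$ and $A_F$ are positive. For $J_z=0$ they vanish, every error term improves to $O(\lambda^3/h^2)$, and (4) holds for all $\alpha>1$.*

The amplitudes are

$$
A=\frac{\gamma\,\big(2\beta(\beta+1)|J_z|\big)^{n\gamma}}{1+n\gamma}\Big(\sum_{\ell\ \rm odd}\ell^{n\gamma-\alpha}\Big)^2
\int_0^\pi\!\!\int_0^\pi\!\frac{|\cos\phi\cos\phi'|^{n\gamma}\,d\phi\,d\phi'}{\sin^2\phi\,\sin^2\phi'}\int_0^\infty\!\frac{w\,dz}{z^{1+n\gamma}}.\tag{5}
$$

Here $n=2$ and $w=w_S$ for the entropy, while $n=1$ and $w=w_F$ for the QFI. With $\chi=\sin\phi\sin\phi'|\sin z|$,

$$
w_S=h_2\Big(\frac{1+\sqrt{1-\chi^2}}2\Big),\qquad w_F=8\chi^2(\sin^2\phi+\sin^2\phi').\tag{6}
$$

The errors are negligible against the growing terms once $t$ exceeds a fixed power of $\ln h$. Subtracting the XY result from the Heisenberg result removes the $1/h$ terms and leaves

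$$
\overline S_{\rm Heis}-\overline S_{\rm XY}\sim \frac{A_S\,t^{2/(\alpha+2)}}{h^2},\qquad
\frac{\overline{F_Q}_{,\rm Heis}-\overline{F_Q}_{,\rm XY}}{L}\sim\frac{A_F\,t^{1/(\alpha+2)}}{h^2}.
$$

For $\alpha>2$ the entropy exponent exceeds both $1/\alpha$ and $1/(\alpha+1)$. The QFI is algebraic rather than logarithmic. For dipolar couplings the two exponents are $2/5$ and $1/5$.

The exponents have a simple origin. Resonant pairs have density of order $1/h$ and dephase one another out to the distance $R\sim t^{1/(\alpha+2)}$. Entanglement across the cut needs a pair within $R$ on each side, which has probability $(R/h)^2$. The QFI density needs a pair at a given site and a partner within $R$, which has probability $R/h^2$. The rest of the paper proves the theorem.

***Preliminary Estimates***

A bond $b=\{i,j\}$ of length $\ell$ has coupling $g_b=2\ell^{-\alpha}$ and gap $\omega_b=\epsilon_i-\epsilon_j$. Put $\kappa_b=\min(1,1/|\omega_b|)$. The exchange term of $b$ is $V_b=-g_b(T_b+T_b^\dagger)$ with $T_b=\sigma_i^+\sigma_j^-$. The field term $H_f=\sum\epsilon_i\sigma_i^z$ obeys $[H_f,T_b]=2\omega_bT_b$.

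The gaps of bonds that form a forest can be integrated one leaf at a time, each with density at most $1/2h$. Each factor $\kappa_b$ then costs $O(\lambda/h)$.

Let $Q$ be any of $S$, $S_N$, $F_Q$ and $D=L-I$. For a set of bonds $B$, let $H_B$ be (1) with exchange terms kept only on $B$. Its state and observable are $\psi_B$ and $Q_B$. Times satisfy $s\le t$.

Until the last step of the proof we take $L,t\le h$. The symbol $M$ denotes any quantity bounded by a constant times a fixed power of $Lt\lambda$.

*(a) Removing a term.* Let $H'$ and $H''$ differ from $H_f$ by operators of norm at most $M$. Suppose $H'-H''=T+T^\dagger$ with $[H_f,T]=2\omega_bT$. The derivative of $e^{iH's}Te^{-iH''s}$ is $2i\omega_b$ times itself, plus a remainder of norm at most $M\|T\|$. Duhamel's formula therefore gives

$$
\|e^{-iH's}-e^{-iH''s}\|\le M\|T\|\kappa_b.\tag{7}
$$

When $V_b$ is removed from some $H_B$, the remainder involves only the couplings that touch $b$. In that case $M$ can be replaced by $O(1+s)$, for any $L$.

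*(b) Smoothness.* Both entropies have the form $-\sum_kr_k^2\ln r_k^2$, where the $r_k$ are singular values of a matrix that is linear in $\psi$. For $S$ they are the Schmidt coefficients. For $S_N$ they are the norms of the magnetization sectors.

Suppose $\sum r_k\le Z$. Replacing $\ln r^2$ by $\ln(r^2+\zeta^2)$, with $\zeta=h^{-4}/Z$, changes the entropy by at most $h^{-4}$. The new summand is even in $r$ and has second derivative $O(\ln hZ)$. The divided-difference formula for trace functions, applied to the Hermitian dilation of the matrix, gives the same bound on the Hessian in $\psi$. These errors of size $h^{-4}$ occur at most $M$ times, and we omit them.

For evolved states $Z\le e^{O(s)}$, whatever $L$; this is a case of Ref. [17]. Indeed, the terms that cross the cut are product operators with summable norms. Each multiplies the sum of the Schmidt coefficients by at most its norm, so the bound follows from the Dyson series in these terms.

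Thus every $Q$ has a Hessian bounded by some $\Lambda\le M$. We may take

- $\Lambda\lesssim t+\lambda$ for the entropies of evolved states;
- $\Lambda\lesssim\lambda$ for the entropies when $Z\le L$;
- $\Lambda\lesssim\lambda$ for every $Q$ when only four given spins can differ from $|N\rangle$.

After adding a multiple of $\|\psi\|^2-1$, the gradient of $Q$ vanishes at $|N\rangle$. Hence, if $\psi$ and $\psi'$ lie within $\xi$ of $|N\rangle$ and within $\delta$ of each other, up to phases,

$$
|Q(\psi)-Q(\psi')|\lesssim\Lambda\,\xi\,\delta.\tag{8}
$$

*(c) Averaging.* Let $x_i\ge0$ and $X=\sum x_i$. If $|Q-Q_i|\le\Lambda X(X-x_i)$ and $0\le Q_i\le\Lambda x_i^2$ for all $i$, then

$$
\Big|Q-\sum_iQ_i\Big|\le2\Lambda\sum_{i\ne j}x_ix_j.\tag{9}
$$

This follows from $Q-\sum Q_i=\sum(x_i/X)(Q-Q_i)-\sum(1-x_i/X)Q_i$.

*(d) One bond.* A bond of even length does nothing to $|N\rangle$. A bond of odd length, which we call active, is the two-level system $\nu\tau^z-g\tau^x$ with $\nu=\pm\omega_b+O(1)$. The shift in $\nu$ is the Ising field of the Néel background.

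With $p$ as in (2), $D_b=4p$ and $F_{Q,b}=64p(1-p)$. Both entropies equal $h_2(p)$ if $b$ crosses the cut, and vanish otherwise.

The density of $\omega_b$ is $(2h)^{-1}(1-|\omega|/2h)_+$. Replacing it by $1/2h$ changes $\overline{Q_b}$ by $O(g_b\lambda^2/h^2)$. Summing over bonds gives the $1/h$ terms of the theorem, with errors $O(\lambda^2/h^2)$.

We also need a stability property. Perturb the two-level Hamiltonian by an operator of norm $\rho E$. Its eigenvectors move by $O(\rho)$, and its frequency changes by a factor $1+O(\rho)$. The latter only rescales time, which changes a time average by $O(\rho)$ times the maximum of the averaged quantity. By (8), for every $t$,

$$
[Q_b]\ \text{ changes by }\ O\big(\lambda\rho(y+\rho)\big).\tag{10}
$$

***Expansion in Resonances***

A *cluster* $\mathcal C$ is either two disjoint bonds or the three sides of a triangle. Any two distinct bonds belong to exactly one cluster. Define

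$$
\Phi_{\mathcal C}=Q_{\mathcal C}-\sum_{b\in\mathcal C}Q_b,\qquad
\mathcal R=Q-\sum_bQ_b-\sum_{\mathcal C}\Phi_{\mathcal C}.
$$

**Lemma 1.** $\ \mathbb E|\mathcal R|\lesssim\lambda^3h^{-2}+Mh^{-13/6}$.

*Proof.* Let $b_1$ and $b_2$ be the bonds with the two largest values $x_1\ge x_2$ of $\kappa$. Let $\mathcal C_*$ be the cluster containing them, and let $x_3$ be the largest $\kappa$ outside $\mathcal C_*$. We first prove two additivity properties:

$$
\psi=\psi_\emptyset+\sum_b(\psi_b-\psi_\emptyset)+O(Mx_1^2),\qquad
\psi=\psi_{b_1}+\sum_{\mathcal C\ni b_1}(\psi_{\mathcal C}-\psi_{b_1})+O(Mx_2^2).\tag{11}
$$

Take $B=\emptyset$ and $x=x_1$, or $B=\{b_1\}$ and $x=x_2$. We may assume $x<1$. Put

$$
V=\sum_{b\notin B}V_b,\qquad W=\sum_{b\notin B}\frac{g_b}{2\omega_b}(T_b-T_b^\dagger).
$$

Then $[H_f,W]=-V$ and $\|W\|\le Mx$, so

$$
e^{-W}He^{W}=H_B+\big[H-H_f-\tfrac12V,\;W\big]+O(Mx^2).
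$$

Every term of the commutator has norm at most $Mx$. It is either diagonal, or a diagonal operator times some $T_b$ or $T_b^\dagger$. By (7), the terms with $b\notin B$ can be removed at total cost $Mx^2$.

Call the sum of the remaining terms $K$. It consists of diagonal terms, each generated by one bond, and of exchange terms on $b_1$, each generated by the other two sides of a triangle. With $\mathcal U(s)=e^{-iH_Bs}$,

$$
e^{-iHs}=\mathcal U(s)+[W,\mathcal U(s)]-i\int_0^s\mathcal U(s-s')K\,\mathcal U(s')\,ds'+O(Mx^2).
$$

The correction is linear in $W$ and $K$. These are sums over single bonds when $B=\emptyset$, and sums over the clusters containing $b_1$ when $B=\{b_1\}$. Applying the same formula to each $H_b$ or $H_{\mathcal C}$ proves (11).

We now bound $\mathcal R$ in three ways.

First, remove the exchange terms outside $\mathcal C_*$ from every quantity in $\mathcal R$. What remains vanishes identically, so (7) gives $|\mathcal R|\le Mx_3$.

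Second, each $b\ne b_1$ lies in exactly one cluster with $b_1$. Therefore

$$
\mathcal R=\Big(Q-Q_{b_1}-\sum_{\mathcal C\ni b_1}(Q_{\mathcal C}-Q_{b_1})\Big)-\sum_{\mathcal C\not\ni b_1}\Phi_{\mathcal C}.
$$

The bracket is $O(Mx_2^2)$, by (11) and Taylor's formula at $\psi_{b_1}$. The other terms involve only states within $Mx_2$ of $|N\rangle$. Hence $|\mathcal R|\le Mx_2^2$.

Third, we claim that

$$
|\mathcal R|\le Mx_1^3+\Theta,\qquad \Theta=O(\lambda)\sum_{b\ne b'\ \rm crossing}y_by_{b'},
$$

where $\Theta$ is needed only for the entropies. We may assume that $Mx_1$ is small. By (11), up to a phase,

$$
\psi=|N\rangle+\sum_b a_b|b\rangle+O(Mx_1^2).
$$

Here $|b\rangle$ is the Néel state with the active bond $b$ exchanged, and $|a_b|^2=p_b\le y_b^2$. For $D$ and $F_Q$ this gives $Q=\sum_b Q_b+O(Mx_1^3)$ directly.

For the entropies, remove the amplitudes of the non-crossing bonds by magnetization-conserving unitaries on each half. Up to $O(Mx_1^2)$, this leaves the normalized superposition of $|N\rangle$ and the crossing states $|b\rangle$. That state has $Z\le L$. Applying (8), and then (9) with weights $|a_b|$, gives $|Q-\sum_b Q_b|\le Mx_1^3+\Theta$.

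The same argument applies to each $\Phi_{\mathcal C}$. Every pair $b,b'$ occurs in only one cluster, so the claim follows.

Combining the three bounds,

$$
|\mathcal R|\le\Theta+M\min(x_1^3,x_2^2,x_3)\le\Theta+Mx_1x_2x_3^{1/6}.
$$

The three bonds that realize $x_1,x_2,x_3$ form a forest, so the last term has mean at most $Mh^{-13/6}$. Finally, $\mathbb E\,y_by_{b'}\lesssim g_bg_{b'}\lambda^2/h^2$, and the crossing couplings are summable for $\alpha>2$. ∎

***Clusters at Arbitrary Times***

**Lemma 2.** *If $G\ge k$ are the two largest exchange couplings of $\mathcal C$, then $|\overline{\Phi_{\mathcal C}}|\lesssim Gk\lambda^3/h^2$, uniformly in $t$.*

*Proof.* Call the bond with coupling $G$ strong, and the others weak. The two weak couplings of a triangle are within a factor $2^\alpha$ of each other.

Without the weak exchange, the accessible states split into two blocks, of which the first contains $|N\rangle$. For two disjoint active bonds the dimensions are $(2,2)$. For a triangle the states are the positions of the minority spin, and the dimensions are $(2,1)$ or $(1,2)$. In all other cases $\Phi_{\mathcal C}=0$.

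Let $\omega$ and $\omega'$ be the gaps of the strong bond and of one weak bond. Their joint density is $O(h^{-2})$ and has Lipschitz constant $O(h^{-3})$. At fixed $\omega$, varying $\omega'$ shifts one block rigidly relative to the other.

In this proof, let $y$ be the largest value of $G/E$ among the two-dimensional blocks, $2E$ being the level splitting of the block. All splittings are then at least $2G/y$, and each level lies within $O(y)$ of a spin configuration. Let $\Gamma$ be the distance between the spectra of the two blocks, and put $\eta=\min(1,k/\Gamma)$. Over the support of the density,

$$
\int y\,d\omega\lesssim G\lambda,\qquad\int\eta\,d\omega'\lesssim k\lambda.\tag{12}
$$

Let $e_0$ be the level of the first block closest to $|N\rangle$. For each active weak bond $j$, let $e_j$ be the level of the second block closest to $|j\rangle$. Let $\Delta_j$ be the energy of $e_0$ minus that of $e_j$.

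Define $Q_j'$ as the one-bond quantity with $2\nu_j$ replaced by $\Delta_j$. The shift $\Delta_j-2\nu_j$ is $O(G)$ and depends only on $\omega$. Translating $\omega'$ and using the Lipschitz bound gives $|\overline{Q_j'}-\overline{Q_j}|\lesssim Gk/h^2$.

For disjoint bonds the second block has one more level, in which both bonds are exchanged. Let $\Delta_*$ be its distance from $e_0$ and put $\eta_*=\min(1,ky/\Delta_*)$. For triangles put $\eta_*=0$. We claim that

$$
\Big|[Q_{\mathcal C}]-[Q_{\rm strong}]-\sum_j[Q'_j]\Big|\lesssim\lambda\,(y\eta+\eta_*).\tag{13}
$$

Since $\int\eta_*\,d\omega'\lesssim ky\lambda$, integrating (13) with the help of (12) proves the lemma.

To prove (13) we use standard block perturbation theory in dimension at most four. Suppose two blocks have spectra $\Gamma_0$ apart and are coupled with norm $O(k)$. Then a unitary within $O(k/\Gamma_0)$ of the identity decouples them and changes them by $O(k^2/\Gamma_0)$. For small $k/\Gamma_0$ this follows by iterating the Riccati equation for the invariant subspace; otherwise it follows from Weyl's inequality.

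Fix a small constant $y_0$. There are three cases.

(i) *Either $\eta\le y$ or $y\ge y_0$.* Then $\eta\lesssim y$, and we may assume $\eta<1$. Decouple the original blocks. Up to $O(\eta)$, the state evolves within the first block, whose Hamiltonian is perturbed by $O(G\eta)$. By (8) and (10), $[Q_{\mathcal C}]-[Q_{\rm strong}]=O(\lambda y\eta)$. Also $Q_j'\lesssim\lambda\eta^2$. This gives (13).

In the other two cases $y<y_0$ and $y<\eta$, so terms of size $\lambda y^2$ are allowed in (13). One such term is $Q_{\rm strong}$.

(ii) *No level of the second block is within $k/2y$ of $e_0$.* Decouple $e_0$ from all other levels. The state stays within $O(y)$ of $|N\rangle$, and every term in (13) is $O(\lambda y^2)$.

(iii) *Some level $e$ of the second block is within $k/2y$ of $e_0$.* All other levels are then at least $G/y$ from both. Decouple the span of $e_0$ and $e$. Up to $O(y)$, the state follows a two-level evolution in that span, with a Hamiltonian perturbed by $O(ky)$. Any $Q'_j$ with $e_j\neq e$ is $O(\lambda y^2)$.

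If $e=e_j$, the coupling between the two levels has modulus $g_j+O(ky)$. Then (10) applies with $\rho\lesssim y\eta$, and together with (8) it gives $[Q_{\mathcal C}]-[Q'_j]=O(\lambda y\eta)$.

If $e$ is the doubly exchanged level, the coupling is only $O(ky)$. The transition amplitude is then $O(\eta_*)$, so $Q_{\mathcal C}\lesssim\lambda(y+\eta_*)^2$. This proves (13). ∎

***Summing the Clusters***

Two disjoint active bonds, of lengths $\ell$ and $\ell'$, evolve under

$$
\nu\tau^z-g\tau^x+\nu'\tau'^z-g'\tau'^x+4U|11\rangle\langle11|,\qquad
U=\sum_{i\in b,\,j\in b'}\frac{J_z(-1)^{i+j}}{|i-j|^\beta},\tag{14}
$$

starting from the unexchanged state $|00\rangle$.

For $U=0$ the state is a product, and $\Phi_{\mathcal C}=0$. The only exception is $S_N$ when both bonds cross the cut. The amplitude of $|11\rangle$ in the product state is at most $yy'$, so $U$ changes the state by at most $4|U|t\,yy'$. Apart from that exception, (8) and Lemma 2 give

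$$
|\overline{\Phi_{\mathcal C}}|\lesssim\lambda^3h^{-2}(\ell\ell')^{-\alpha}\min(1,|U|t).\tag{15}
$$

*Subleading clusters.* We quote contributions in units of $\lambda^3/h^2$, and per site for $F_Q$ and $D$. Clusters that lie entirely on one side of the cut do not contribute to the entropies.

- Triangles with spacings $\ell,\ell'$ contribute at most $\sum(\ell+\ell')(\ell\ell')^{-\alpha}$ to the entropies, and $\sum(\ell\ell')^{-\alpha}$ to $F_Q$ and $D$. Both sums converge.
- Two crossing bonds contribute at most $\sum(\ell\ell')^{1-\alpha}<\infty$ to the entropies.
- If exactly one bond crosses, $|U|$ decays at least as the power $-\beta$ of the distance between the closest endpoints. Summing (15) gives $O(t^{1/\beta})$ for the entropies, and $1/\beta<2\gamma$.
- Bonds whose intervals overlap contribute at most $\sum(\ell+\ell')(\ell\ell')^{-\alpha}<\infty$ to $F_Q$ and $D$.

For $J_z=0$, only the first item and the second (for $S_N$) survive. For $F_Q$ and $D$ the remaining sums then need only $\alpha>1$. Together with (d) and Lemma 1, this proves the XY statements when $L$ and $t$ are at most a small power of $h$.

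*Separated bonds.* It remains to treat bonds whose facing endpoints are a distance $d$ apart. For the entropies the two bonds must lie on opposite sides of the cut, and then $S_N$ vanishes. For these bonds

$$
|U|=|J_z|\beta(\beta+1)\int_0^\ell\!\!\int_0^{\ell'}\!\frac{du\,du'}{(d+u+u')^{\beta+2}}\le U_0:=\frac{|J_z|\beta(\beta+1)\,\ell\ell'}{d^{\,\beta+2}}.\tag{16}
$$

The number of placements is $d^{\,n-1}$, with $n=2$ for $S$ and $n=1$ per site for $F_Q$ and $D$. The ends of the chain can only reduce this number.

We have $\sum_d d^{\,n-1}\min(1,U_0t)\lesssim(t\ell\ell')^{n\gamma}$ and $\alpha-n\gamma>3/2$. Fix a small $a>0$. By (15), at a cost $O(\lambda^3h^{-2}t^{n\gamma-a/2})$ we may restrict to

$$
\ell,\ell'\le t^a,\qquad t^{\gamma-a}\le d\le t^{\gamma+a}.\tag{17}
$$

In this range $|U|t\lesssim t^{O(a)}$ and $g,g'\ge t^{-O(a)}$. We may assume that $t$ is large. Since $L\ge t^{1/4}$ and $\gamma<1/4$, the ends of the chain alter the number of placements by a relative amount $O(t^{\gamma+a-1/4})$ at most.

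*Dephasing.* Write $\cos\phi=\nu/E$ and $\sin\phi=y$. Let $\tilde\tau$ be the pseudospin along the axis of the uncoupled pair, and likewise for $b'$. In the uncoupled eigenbasis $\{e_m\}$, the diagonal part of the interaction in (14) is

$$
U(1-\tilde\tau\cos\phi)(1-\tilde\tau'\cos\phi').\tag{18}
$$

Every $e_m$ satisfies $|\langle11|e_m\rangle\langle e_m|00\rangle|=yy'/4$. The uncoupled energies differ by at least $2\Omega$, where $\Omega=\min(E,E',|E-E'|)$. Duhamel's formula and one integration by parts show that dropping the off-diagonal part changes the state by at most

$$
O\Big(|U|\,yy'\min\Big\{t,\frac{1+|U|t}{\Omega}\Big\}\Big)\lesssim t^{O(a)}\,yy'\min\Big(1,\frac1{t\Omega}\Big).\tag{19}
$$

For large $t$, the inequality $\Omega<t^{-1/2}$ requires $|E-E'|<t^{-1/2}$. At fixed $\nu$ this confines $\nu'$ to a set of measure $O(t^{-1/4})$. The mean of (19) is therefore $O(\lambda^2h^{-2}t^{-1/4+O(a)})$.

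Under (18) the two pairs have concurrence $\chi=\sin\phi\sin\phi'|\sin z|$, where $z=2Us\cos\phi\cos\phi'$. Their entanglement entropy is $w_S$ of (6).

For $F_Q=16\,\mathrm{Var}(\tau^z+\tau'^z)$ and for $D$, the function $\Phi_{\mathcal C}$ is a trigonometric polynomial in the fast phases $2Es$ and $2E's$. Its nonzero frequencies are at least $2\Omega$. Its coefficients vanish at $s=0$ and have derivatives $O(|U|yy')$. The oscillating terms therefore contribute no more than (19) to the time average, and we may average over the fast phases.

The transverse component of the first pseudospin has length $\sin\phi\,(1-\sin^2\phi'\sin^2z)^{1/2}$. The phase averages are thus

$$
\langle\tau^z\rangle\to\cos^2\phi,\qquad
\langle\tau^z\rangle^2\to\cos^4\phi+\tfrac12\sin^4\phi\,(1-\sin^2\phi'\sin^2z),\qquad
\mathrm{Cov}(\tau^z,\tau'^z)\to0,
$$

with the same expressions for the second pseudospin. Subtracting the values at $U=0$ gives $w_F$ of (6) for the QFI, and zero for $D$.

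Both $w_S$ and $w_F$ are $O\big((yy')^2\ln(e/yy')\big)$. We may therefore replace the density of $(\nu,\nu')$ by $(2h)^{-2}$, with error $O(\lambda^2/h^3)$ per cluster. Substituting $\nu=g\cot\phi$, the mean contribution of a cluster becomes

$$
\frac{(\ell\ell')^{-\alpha}}{h^2}\Big[\int_0^\pi\!\!\int_0^\pi\frac{w\;d\phi\,d\phi'}{\sin^2\phi\,\sin^2\phi'}\Big].\tag{20}
$$

The double integral is Lipschitz in $Us$ and is $O(\min(1,|U|s))$. In the range (17), replacing $|U|$ by $U_0$ and the sum over $d$ by an integral costs $O(h^{-2}t^{n\gamma-\gamma+O(a)})$ in total. The restrictions (17) can then be removed at the same cost as before.

Finally, change variables from $d$ to $z=2U_0s|\cos\phi\cos\phi'|$:

$$
d^{\,n-1}\,|\mathrm dd|=\gamma\,\big(2|J_z|\beta(\beta+1)\ell\ell's\,|\cos\phi\cos\phi'|\big)^{n\gamma}\,\frac{dz}{z^{1+n\gamma}}.
$$

Summing over odd $\ell,\ell'$ and using $[s^{n\gamma}]=t^{n\gamma}/(1+n\gamma)$ gives $At^{n\gamma}/h^2$, with $A$ as in (5).

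For small $a$, all errors are $O(\lambda^3h^{-2}t^{n\gamma-c})$. Choose $c_1>0$ so that $Mh^{-1/6}\lesssim1$ in Lemma 1 whenever $L,t\le h^{c_1}$. Since $S_c=S-S_N$, the theorem is now proved for $L\le h^{c_1}$.

***Arbitrarily Long Chains***

We use the following consequence of the Lieb–Robinson bound of Ref. [18]. Suppose the two-body couplings of a chain, possibly time dependent, are bounded by a power law with exponent larger than 2. Then there are $p<\infty$ and $\mu>0$ such that single-site operators of norm one satisfy

$$
\|[O_i(s),O_j]\|\lesssim(1+s)^p\,u_{ij},\qquad u_{ij}=(1+|i-j|)^{-1-\mu}.\tag{21}
$$

The random fields are removed by an interaction picture and do not affect the constants. We take $\mu\le\min(1,\alpha-2,\beta-2)$. Below, $M_0$ is bounded by a constant times a fixed power of $t\lambda$, independently of $L$.

Let $H'$ be the restriction of some $H_B$ to one half of the chain, and let $H''=H'-V_b$ with $b=\{j,j'\}$. Denote evolution under $H''$ by $O_i''(s)$. The difference between the two evolutions of $O_i$ is a time integral of $g_b\,e^{iH's'}[T_b,O''_i(s-s')]e^{-iH's'}$ and of the same expression with $T_b^\dagger$.

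The derivative of this integrand in $s'$ is $2i\omega_b$ times itself, plus commutators of $O_i''$ with $T_b$ and with terms generated by the couplings that touch $b$. By (21), the integrand and these commutators are at most $M_0\,g_b(u_{ij}+u_{ij'})$. As in (7), the two evolutions of $O_i$ therefore differ by at most

$$
M_0\,g_b\kappa_b\,(u_{ij}+u_{ij'}).
$$

Now view $\psi_B$ in the interaction picture of the two decoupled halves, which leaves $S$ and $S_N$ unchanged. Its generator is the sum of the evolved crossing terms. Let $r_i$ be the distance of site $i$ from the cut. The crossing terms containing $i$ have total strength $O(r_i^{-1-\mu})$. Removing a bond $b=\{j,j'\}$ thus changes the interaction-picture state by at most $M_0x_b$, where

$$
x_b=v_b\kappa_b,\qquad v_b=g_b\big(\mathbf 1_{b\ \rm crossing}+r_j^{-1-\mu}+r_{j'}^{-1-\mu}\big).
$$

For crossing bonds this follows from (a). The weights $v_b$ have a bounded sum.

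Let $B_0$ be the set of bonds inside a central interval of even length $L_0\approx h^{c_1}$. The weights of the remaining bonds sum to $O(L_0^{-\mu})$. Apply (8) and (9), treating $B_0$ as one item of weight $\sum_{b\in B_0}x_b$ and every other bond as a separate item. For both entropies this gives

$$
\mathbb E\Big|Q-Q_{B_0}-\sum_{b\notin B_0}Q_b\Big|\le M_0\sum_{b\notin B_0}\sum_{b'\ne b}\mathbb E\,x_bx_{b'}\le\frac{M_0\,L_0^{-\mu}}{h^2}.\tag{22}
$$

The smoothing errors of (b) remain summable over the long bonds, because $h_2(p)\lesssim\lambda p+h^{-4}\sqrt p$.

For $t\le h^c$ with $c$ small, the right side of (22) is $O(h^{-2})$. Under $H_{B_0}$ the outer spins are frozen and supply only bounded static fields. The preceding analysis therefore applies to $Q_{B_0}$, with $L_0$ in place of $L$. The terms $Q_b$ with $b\notin B_0$ complete the sum $P_S$, by (d). This proves (3) for all $L$. ∎

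***Conclusions***

We have obtained the strong-disorder dynamics of the three diagnostics of Ref. [8] through order $1/h^2$, with controlled errors. In the Heisenberg chain the entanglement entropy grows with exponent $2/(\alpha+2)$ and the QFI with exponent $1/(\alpha+2)$. This supports the observation that the two quantities scale differently, but changes both laws. The XY chain has neither contribution, so its dephasing is weaker in powers of $1/h$. Its imbalance coefficient $P_I$ is bounded precisely for $\alpha>1$, which may be why simulations find an apparent threshold near $\alpha=1$.

The theorem covers times up to a small power of $h$, which we have not optimized. The statements for the QFI and the imbalance also require $L\le h^c$. Within this window the algebraic terms are corrections to the $1/h$ terms of $S$ and $F_Q$. They are the leading behavior of $S_c$ and of the difference between the two models. We make no claim about fits at the moderate disorder of existing simulations, about growth in the XY chain at higher orders in $1/h$, or about the existence of an MBL phase as $t\to\infty$ at fixed $h$.
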